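# A short proof of the Lee–Yang asymptotics for planar orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Yang found the strong asymptotics, in the whole plane, of the polynomials orthogonal with respect to $|z-a|^{2c}e^{-N|z|^2}dA(z)$. Their proof is a Riemann–Hilbert steepest descent analysis with corrections of arbitrarily high order. We give an elementary proof. The polynomial is exactly a one-dimensional Laplace integral. Its amplitude is bounded by the Cauchy–Schwarz inequality and then identified by Cauchy's formula. The argument covers $a<1$, $a>1$ and all $c>-1$, and it is uniform through $c=0$. It also sharpens some error terms and corrects one.

## 1. Introduction

### 1.1 The theorem

Fix $a>0$ with $a\ne1$, and let $c>-1$. Let $P_N$ be the monic orthogonal polynomial of degree $N$ for $|z-a|^{2c}e^{-N|z|^2}dA(z)$. Degree $n$ with $n/N$ fixed reduces to degree $N$ by a dilation, which rescales $a$. All powers are principal, and $\mathbb D$ is the open unit disc. Put

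$$\beta=\min(a,1/a),\qquad \psi(z)=ze^{-az},\qquad S=\{|z|\le\beta:\ |\psi(z)|=\psi(\beta)\}.$$

The function $\psi$ increases on $[0,1/a]$ and decreases on $[1/a,\infty)$, and $|\psi(z)|\ge\psi(|z|)$. Also $|\psi|$ increases along each radius of the disc $|z|\le\beta$. Hence $S$ is a Jordan curve through $\beta$, and $\operatorname{Int}S=\{|z|<\beta:|\psi(z)|<\psi(\beta)\}$.

The two main terms are $A(z)=z^N\big(\frac{z}{z-\beta}\big)^c$ and

$$B(z)=-\frac{N^c\beta^Ne^{Na(z-\beta)}}{\Gamma(c)(z-\beta)}\Big(\frac{z-\beta}{z-a}\Big)^c\times\begin{cases}a(1-a^2)^{c-1}/N,&a<1,\\ \sqrt{2\pi}\,(a^2-1)^c/(a\sqrt N),&a>1.\end{cases}$$

Near $\beta$ write $\psi=\psi(\beta)e^{-\phi}$, where $\phi(z)=a(z-\beta)-\log(z/\beta)$. If $a<1$, put $\zeta=-N\phi$. If $a>1$, put $\omega=\sqrt{2\phi}=a(z-\beta)+\cdots$ and $\zeta=\sqrt N\,\omega$. In both cases put

$$X=\Big(\frac{z\zeta}{z-\beta}\Big)^c.$$

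We need two special functions:

$$\Phi_c(\zeta)=\frac1{2\pi i}\int_{\mathcal L}\frac{e^ss^{-c}}{\zeta-s}\,ds,\qquad W_c(\zeta)=e^{\zeta^2/4}D_{-c}(\zeta)=\frac1{\Gamma(c)}\int_\zeta^{+\infty}(v-\zeta)^{c-1}e^{(\zeta^2-v^2)/2}\,dv.$$

The loop $\mathcal L$ runs counterclockwise around $(-\infty,0]$ and leaves $\zeta$ outside. On the cut we take boundary values. The function $\Phi_c$ is called $\hat f$ in [LY]. The last equality is the standard integral for the parabolic cylinder function [DLMF, 12.5.1], continued analytically in $c$.

For $a>1$ we also set

$$\kappa(z)=\frac1\omega\bigg[1-\frac1a\Big(\frac{a^2-1}{z(a-z)}\Big)^c\Big(\frac{z-\beta}{\omega}\Big)^{2c-1}\bigg],\qquad M(\zeta)=(1+|\zeta|)^{-c}+\mathbf 1_{\operatorname{Re}\zeta<0}\,(1+|\zeta|)^c\,|e^{\zeta^2/2}|.$$

The function $\kappa$ is holomorphic at $\beta$ and independent of $N$. Finally, let $\varepsilon_N=e^{-\delta N}$ if $a<1$, and $\varepsilon_N=1/N$ if $a>1$. Throughout, $C$ and $\delta$ are positive constants independent of $N$. They may depend on the compact sets considered and may change from line to line.

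**Theorem 1.** *Let $\Delta$ be a sufficiently small fixed closed disc centred at $\beta$. As $N\to\infty$, the following hold uniformly for $c$ in compact subsets of $(-1,\infty)$ and for $z$ in compact subsets of the stated regions.*

**(a)** *In $\operatorname{Ext}S\cup\{\infty\}$,*
$$P_N=A\,(1+O(\varepsilon_N)).$$

**(b)** *In $\operatorname{Int}S$,*
$$P_N=B\,(1+O(1/N))+O(N^{|c|}|z|^N).$$
*For fixed $c\neq0$ the last term is exponentially smaller than $B$ and can be dropped.*

**(c)** *In the neighbourhood $G=\{z\in\mathbb D:\operatorname{Re}z<1/a\}\setminus[0,\beta]$ of $S\setminus\{\beta\}$,*
$$P_N=A\,(1+O(\varepsilon_N))+B\,(1+O(1/N)).$$

**(d)** *If $a<1$, then in $\Delta$*
$$P_N=z^N\Big[\Big(\frac z{z-a}\Big)^c(1+O(\varepsilon_N))-Xe^{-\zeta}\big(\Phi_c(\zeta)+O(1/N)\big)\Big].$$

**(e)** *If $a>1$, then in $\Delta$*
$$P_N=z^NX\Big[W_c(\zeta)+\frac{c\,\kappa(z)}{\sqrt N}W_{c+1}(\zeta)+O\Big(\frac{M(\zeta)}N\Big)\Big]=z^NX\Big[W_c(\zeta)+O\Big(\frac{M(\zeta)}{\sqrt N}\Big)\Big].$$

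### 1.2 Previous results

For fixed $c\ne0$, this is the main result of Lee and Yang [LY, Theorems 2 and 3], apart from the differences listed in §1.3. Their proof starts from the contour orthogonality and the $2\times2$ Riemann–Hilbert problem of Balogh, Bertola, Lee and McLaughlin [BBLM], who treated $c$ proportional to $N$. It opens lenses and builds global and local parametrices. It then improves these by an inductive sequence of rational corrections, following Bertola and Lee [BL], until the small-norm theorem applies.

The range $-1<c<0$ was essentially treated earlier by Balogh, Grava and Merzi [BGM], also by Riemann–Hilbert analysis. Later work uses the same method for moments of characteristic polynomials [WW], for several charges [LY2], and for the next exterior term when $a>1$ [BY].

The simplest approach I know is that of Deaño, McLaughlin, Molag and Simm [DMMS]. For the truncated unitary analogue of the case $a<1$, they avoid local parametrices and obtain an exponentially small exterior error. They still use the contour reduction, the matrix problem and a small-norm argument, and their theorem does not cover a charge outside the droplet. The general expansion of Hedenmalm and Wennman [HW] holds outside the droplet and near its boundary, so it does not reach $S$.

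### 1.3 What is new

The main contribution is the proof in §§2–5. It uses no contour orthogonality, Riemann–Hilbert problem, parametrix, integral equation or iteration. It uses no result from the papers above.

The statement differs from [LY] in three ways.

1. For $a>1$, the relative error of $B$ is $O(1/N)$ rather than $O(N^{-1/2})$. For $a<1$, the error $O(N^{-\infty})$ becomes $O(e^{-\delta N})$.
2. The estimates are uniform through $c=0$, and the error attached to $B$ keeps the factor $1/\Gamma(c)$. This gives the zero distribution for $c=e^{-\eta N}$ directly (§6). It takes the place of the separate estimates in [LY, Theorems 4 and 5].
3. In place of (e), the arXiv version of [LY] prints $P_N=z^N[XW_c(\zeta)+O(N^{-1/2})]$. Read as an absolute error, this is false for every $c\ne0$ (§5.3). Part (e) restores the missing size factor and gives the next term.

An independent appendix gives a short proof of the convergence of skeletons [LY, Theorem 1].

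Two classical ideas are used. Toeplitz operators with radial symbols are diagonal on Fock space (see [GV]), and this lies behind Lemma 2. The linear interpolation in §5.2 is Bleistein's [B]. Interior asymptotics have also been derived from integral representations, of other kinds, in [MD] and [DMMS].

## 2. An exact formula

For $g$ holomorphic near $[0,1]$, we interpret

$$\frac1{\Gamma(c)}\int_0^1s^{c-1}g(s)\,ds=\frac{g(0)}{\Gamma(c+1)}+\frac1{\Gamma(c)}\int_0^1s^{c-1}\big(g(s)-g(0)\big)\,ds.\tag{1}$$

This is the ordinary integral for $\operatorname{Re}c>0$, and it is holomorphic for $\operatorname{Re}c>-1$. Integrals with an endpoint factor $(t-z)^{c-1}$ are read in the same way. Splitting, substitution and integration by parts remain valid by analytic continuation in the exponent, with the function $f$ below held fixed.

Let

$$\langle g_1,g_2\rangle_c=\frac N\pi\int_{\mathbb C}g_1(w)\overline{g_2(w)}\,|w-a|^{2c}e^{-N|w|^2}dA(w),\qquad h_m=\|w^m\|_0^2=\frac{m!}{N^m},$$

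and define

$$f(t)=e^{-Nat}\,\langle P_N,e^{N\bar tw}\rangle_c.$$

Expand $e^{N\bar tw}$ in powers of $w$. By orthogonality the first $N$ terms contribute nothing. So

$$f=\psi^NF,\qquad F(t)=\sum_{j\ge0}F_jt^j,\qquad F_j=\frac{\langle P_N,w^{N+j}\rangle_c}{h_{N+j}},\tag{2}$$

with $F$ entire. The polynomial can be recovered from $f$.

**Lemma 2.** *For all $z\in\mathbb C$,*

$$p(z):=e^{-Naz}P_N(z)=\frac{N^c}{\Gamma(c)}\int_0^1s^{c-1}f\big(z+s(a-z)\big)\,ds.$$

*Proof.* Write $p(w)=\sum_kp_k(w-a)^k$. Substitute $w=a+\xi$ in the definition of $f$ and use polar coordinates:

$$f(t)=\frac N\pi\int p(a+\xi)\,e^{N(t-a)\bar\xi}\,|\xi|^{2c}e^{-N|\xi|^2}dA(\xi)=N^{-c}\sum_k\frac{\Gamma(k+c+1)}{k!}\,p_k(t-a)^k.$$

Termwise integration is allowed because $p$ has exponential type. For $t=z+s(a-z)$ we have $t-a=(1-s)(z-a)$. The claim now follows from Euler's integral

$$\frac1{\Gamma(c)}\int_0^1s^{c-1}(1-s)^k\,ds=\frac{k!}{\Gamma(k+c+1)}.\qquad\square$$

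We will split this integral at a point $b\in[0,a)$. For $z\notin[b,a]$,

$$p(z)=\Big(\frac{z-b}{z-a}\Big)^cI_b(z)+R_b(z),\tag{3}$$

where

$$I_b(z)=\frac{N^c}{\Gamma(c)}\int_0^1s^{c-1}f\big(z+s(b-z)\big)\,ds,\qquad R_b(z)=\frac{N^c}{\Gamma(c)}\int_b^a\Big(\frac{z-t}{z-a}\Big)^c\frac{f(t)}{t-z}\,dt.$$

For real $z<b$, (3) is just $\int_z^a=\int_z^b+\int_b^a$. It extends because both sides are holomorphic off $[b,a]$.

Since $f$ vanishes to order at least $N$ at $0$, so does $I_0$. Hence

$$u=I_0/\psi^N$$

is entire.

## 3. The amplitude $F$

From now on, an estimate "in" an open set is uniform on its compact subsets. All estimates are locally uniform in $c>-1$.

**Lemma 3.** *We have $F=O(1)$ in $\mathbb D$. If $a>1$ and $\beta<b<1$, then also $f=O(\psi(b)^N)$ on $[b,a]$.*

*Proof.* Fix an integer $k\ge\max(1,c)$. We first show that, for $m=N+j$ with $j\ge0$,

$$\|w^m\|_c^2\le C(1+j)^kh_m.\tag{4}$$

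The ratio $\|w^m\|_c^2/h_m$ is the mean of $|w-a|^{2c}$ for the probability density

$$\sigma(w)=\frac N\pi\,\frac{e^{-x}x^m}{m!},\qquad x=N|w|^2.$$

Put $\epsilon=|a-1|/4$. Where $|w-a|\ge2\epsilon$ we have $|w-a|^{2c}\le C(1+|w|^{2k})$, and the mean of $|w|^{2k}$ is $h_{m+k}/h_m\le(1+j+k)^k$.

On the disc $|w-a|<2\epsilon$ the function $|w-a|^{2c}$ is integrable, so it suffices to show $\sigma\le C(1+j)$ there. If $j\ge\epsilon N$, this follows from $\sigma\le N$. If $j<\epsilon N$, then $|m-x|\ge\epsilon N$ on this disc. A Poisson variable of mean $x$ has variance $x$, so $(m-x)^2e^{-x}x^m/m!\le x$. Therefore $\sigma\le|w|^2/\epsilon^2$. This proves (4).

Among monic polynomials of degree $N$, $P_N$ has the least norm. So $\|P_N\|_c^2\le\|w^N\|_c^2\le Ch_N$. Since $h_{N+j}\ge h_N$, the Cauchy–Schwarz inequality in (2) gives

$$|F_j|\le C(1+j)^{k/2}(h_N/h_{N+j})^{1/2}\le C(1+j)^{k/2}.$$

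Thus $F=O(1)$ in $\mathbb D$.

For $0\le t\le a$,

$$\|e^{Ntw}\|_c^2=e^{Nt^2}\frac N\pi\int|w-a|^{2c}e^{-N|w-t|^2}dA(w)\le CNe^{Nt^2}.$$

Also $h_N\le CNe^{-N}$. So Cauchy–Schwarz in the definition of $f$ gives

$$|f(t)|\le CN\chi(t)^N,\qquad\chi(t)=e^{(t^2-1)/2-at}.$$

The function $\chi$ decreases on $[0,a]$, and $\chi(1)=\psi(1)<\psi(b)$. Choose $b'\in(b,1)$ with $\chi(b')<\psi(b)$. The last estimate then proves the claim on $[b',a]$. On $[b,b']$ it follows from $f=\psi^NF$. $\square$

The next lemma is Laplace's method at an endpoint.

**Lemma 4.** *Put $\lambda=(b-z)(a-1/z)$. Then*

$$I_b(z)/\psi(z)^N=F(z)\lambda^{-c}+O(1/N)$$

*in each of the following cases:*

1. *$b=0$, in the region $\{z\in\mathbb D:\operatorname{Re}z<1/a\}$; here $\lambda=1-az$;*
2. *$1/a<b<1$, in the annulus $1/a<|z|<b$.*

*Proof.* Put $t=z+s(b-z)$ and $q(s)=\psi(t)/\psi(z)$, so that $f(t)=\psi(z)^Nq(s)^NF(t)$. In the first case,

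$$|q(s)|=(1-s)e^{as\operatorname{Re}z}\le e^{-s(1-a\operatorname{Re}z)}.$$

In the second case,

$$|q(s)|\le\Big(1+s\,\frac{b-|z|}{|z|}\Big)e^{-as(b-|z|)}\le e^{-s(b-|z|)(a-1/|z|)}.$$

So in both cases $|q(s)|\le e^{-\delta s}$ on $[0,1]$. Since $q(s)=1-\lambda s+O(s^2)$, it follows that $\operatorname{Re}\lambda\ge\delta$ and

$$|q(s)^N-e^{-N\lambda s}|\le N|q(s)-e^{-\lambda s}|\,e^{-(N-1)\delta s}\le CNs^2e^{-N\delta s}.$$

Lemma 3 and Cauchy's estimate give $F(t)=F(z)+O(s)$. Hence

$$|q(s)^NF(t)-e^{-N\lambda s}F(z)|\le C(s+Ns^2)e^{-N\delta s}.$$

Integrated against $N^cs^{c-1}ds$, this bound is $O(1/N)$. Finally, $\frac{N^c}{\Gamma(c)}\int_0^\infty s^{c-1}e^{-N\lambda s}ds=\lambda^{-c}$, and the part of this integral with $s>1$ is exponentially small. $\square$

Now $F$ is determined by the fact that $P_N$ is monic of degree $N$.

**Proposition 5.** *In $\mathbb D$,*

$$F=F_*+O(1/N),\qquad F_*(z)=(a/\beta-az)^c.$$

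*If $a<1$, then also $u=1+O(\varepsilon_N)$ in $\mathbb D$. In both cases $P_N=A(1+O(\varepsilon_N))$ in $\{\beta<|z|\le\infty\}$.*

*Proof.* Put $H=u$ if $a<1$, and $H=F/F_*$ if $a>1$. Then $H$ is holomorphic in $\mathbb D$. We claim that, for each $r\in(\beta,1)$,

$$P_N/A=H+O(\varepsilon_N)\qquad\text{on }|z|=r.\tag{5}$$

Note that $P_N/z^N=p/\psi^N$, and that $|\psi|\ge\psi(r)$ on this circle.

If $a<1$, use (3) with $b=0$. Lemma 3 gives $R_0=O(N^c\psi(a)^N)$. Since $\psi(a)<\psi(r)$, (5) follows.

If $a>1$, use (3) with $b\in(r,1)$. Lemma 3 gives $R_b=O(N^c\psi(b)^N)$, and $\psi(b)<\psi(r)$. So Lemma 4 gives

$$\frac{P_N}{z^N}=\Big(\frac{b-z}{a-z}\Big)^c\frac{F(z)}{\big(a(b-z)(1-\beta/z)\big)^c}+O(1/N)=\Big(\frac z{z-\beta}\Big)^cH(z)+O(1/N).$$

The powers combine because $b-z$, $a-z$ and $1-\beta/z$ have positive real parts. This proves (5).

The function $P_N/A$ is holomorphic for $|z|>\beta$ and equals $1$ at infinity. For $|z|<r$, Cauchy's formula therefore gives

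$$H(z)-1=\frac1{2\pi i}\oint_{|t|=r}\frac{H(t)-P_N(t)/A(t)}{t-z}\,dt.$$

Since $r$ is arbitrary, $H=1+O(\varepsilon_N)$ in $\mathbb D$. By (5) and the maximum principle, $P_N/A=1+O(\varepsilon_N)$ for $|z|\ge r$.

For $a>1$ this completes the proof. For $a<1$, Lemma 4 gives $u=F(1-az)^{-c}+O(1/N)$ in $\mathbb D$, and so $F=(1-az)^c+O(1/N)$. $\square$

## 4. Away from $\beta$

Fix $b\in[0,\beta)$. On $[b,a]$ the function $\psi$ has its only maximum at $\beta$. If $a<1$, this is the right endpoint, and $(\log\psi)'(a)=(1-a^2)/a$. If $a>1$, it is an interior point, and $(\log\psi)''(\beta)=-a^2$. For smooth $g$, the real Laplace method gives

$$\int_b^a\psi^Ng\,dt=\psi(\beta)^N\big(g(\beta)+O(1/N)\big)\times\begin{cases}a/(N(1-a^2)),&a<1,\\ \sqrt{2\pi}/(a\sqrt N),&a>1.\end{cases}$$

We apply this to $R_b$. If $a>1$, first discard an interval $[b',a]$ with $\beta<b'<1$, which is negligible by Lemma 3. On the remaining interval $F=F_*+O(1/N)$. Since $F_*(\beta)=|1-a^2|^c$, we obtain

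$$e^{Naz}R_b(z)=B(z)(1+O(1/N))\qquad\text{in }\mathbb C\setminus[b,a].\tag{6}$$

The factor $1/\Gamma(c)$ is explicit on both sides, so (6) is uniform through $c=0$.

**Proof of (c).** By (3) and (6) with $b=0$,

$$P_N=z^N\Big(\frac z{z-a}\Big)^cu+B(1+O(1/N))\qquad\text{in }G.$$

If $a<1$, then $u=1+O(\varepsilon_N)$. If $a>1$, Lemma 4 and Proposition 5 give $u=\big(\frac{z-a}{z-\beta}\big)^c(1+O(1/N))$. In both cases the first term is $A(1+O(\varepsilon_N))$. $\square$

**Proof of (a).** Proposition 5 covers $|z|>\beta$. Every other point of $\operatorname{Ext}S$ lies in $G$ and has $|\psi|>\psi(\beta)$. Near such a point $B/A$ is exponentially small, so (c) gives the claim. $\square$

**Proof of (b).** Away from $[0,\beta)$ this follows from (c). Given $z_0\in[0,\beta)$, choose $b\in(z_0,\beta)$. On a small convex neighbourhood of $[z_0,b]$, both $f$ and $f'$ are $O(e^{-\delta N}\psi(\beta)^N)$. For $z$ near $z_0$, (1) therefore gives

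$$I_b(z)=\frac{N^cf(z)}{\Gamma(c+1)}+\frac{N^c}{\Gamma(c)}\,O\big(e^{-\delta N}\psi(\beta)^N\big).$$

Thus $e^{Naz}I_b=O(N^c|z|^N)+O(|B|/N)$. Insert this and (6) into (3). $\square$

## 5. Near $\beta$

### 5.1 Proof of (d)

Let $a<1$. We need two facts about $\Phi_c$.

First, $E(\zeta)=e^\zeta\zeta^{-c}-\Phi_c(\zeta)$ is entire. Indeed, by the residue theorem it equals $\frac1{2\pi i}\int e^ss^{-c}(s-\zeta)^{-1}ds$ over any larger loop that encloses $\zeta$.

Second, $\Phi_c(\zeta)=O(1/|\zeta|)$ for $|\zeta|\ge2$. By symmetry we may assume $\operatorname{Im}\zeta>0$. Deform $\mathcal L$ to the unit circle and two rays, and rotate the rays and the cut to the direction $e^{5\pi i/4}$. Then $|s-\zeta|\ge|\zeta|/2$ on the contour, which gives the bound.

Choose $\Delta\subset\mathbb D\setminus\{0\}$ so that $\phi$ is univalent near $\Delta$. Then $|X|\asymp N^c$ on $\Delta$, and $|\zeta|\asymp N$ on $\partial\Delta$. Off the cut, $X\zeta^{-c}=(z/(z-a))^c$. The function

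$$\Theta=\frac{p}{\psi(a)^NX}-u\,E(\zeta)$$

is holomorphic on $\Delta$. Since $\psi^N=\psi(a)^Ne^\zeta$, formula (3) with $b=0$ shows that

$$\Theta=u\,\Phi_c(\zeta)+\frac{R_0}{\psi(a)^NX}\qquad\text{off }[0,a].$$

Let $z_0$ be the point where $\partial\Delta$ meets $(0,a)$. On a short arc around $z_0$, part (b) gives $p=O(N^{c-1}\psi(a)^N)$. On this arc $e^\zeta$ is exponentially small, so $E(\zeta)=O(1/N)$. Hence $\Theta=O(1/N)$ there. On the rest of $\partial\Delta$ the same bound follows from the second expression for $\Theta$ and (6).

By the maximum principle, $\Theta=O(1/N)$ on $\Delta$. That is,

$$P_N=z^NXe^{-\zeta}\big(uE(\zeta)+O(1/N)\big).$$

Recall that $u=1+O(\varepsilon_N)$. For $|\zeta|\le2$ we have $uE=E+O(1/N)$. For $|\zeta|\ge2$ we have $uE=ue^\zeta\zeta^{-c}-\Phi_c+O(1/N)$. Each of these gives (d). $\square$

### 5.2 Proof of (e)

Let $a>1$. We begin with a bound on a Gaussian integral.

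**Lemma 6.** *Let $\zeta\notin(-\infty,0)$ and $r=|\zeta|$. Put $v_0=2$ if $r<1$. If $r\ge1$, put $v_0=2r$ when $\operatorname{Re}\zeta\ge0$, and $v_0=-2r$ otherwise. Let $\Lambda$ be the segment from $\zeta$ to $v_0$, followed by $[v_0,+\infty)$. Then*

$$\int_\Lambda|v-\zeta|^c(1+|v|)\,|e^{(\zeta^2-v^2)/2}|\,|dv|\le CM(\zeta).$$

*Consequently $W_c$ and $W_{c+1}$ are $O(M)$.*

*Proof.* For $r<1$ the integral is bounded, so let $r\ge1$ and $\zeta=x+iy$.

On the segment $v=\zeta+s(v_0-\zeta)$, $0\le s\le1$, we have $|\operatorname{Re}v|\ge(1+s)|x|$ and $|\operatorname{Im}v|=(1-s)|y|$. Hence $\operatorname{Re}(v^2-\zeta^2)\ge sr^2$. The segment contributes at most

$$Cr^{c+2}\int_0^1s^ce^{-sr^2/2}\,ds\le Cr^{-c}.$$

If $x\ge0$, then on the half-line $|v-\zeta|\asymp v$ and $|e^{(\zeta^2-v^2)/2}|\le e^{-3v^2/8}$. Its contribution is again $O(r^{-c})$.

If $x<0$, the half-line contributes at most

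$$|e^{\zeta^2/2}|\int_{\mathbb R}|v-\zeta|^c(1+|v|)e^{-v^2/2}\,dv\le Cr^c|e^{\zeta^2/2}|,$$

as one sees by splitting at $|v|=r/2$ and using $c>-1$.

The bound on $W_{c+1}$ is immediate. For $W_c$, integrate by parts to get $W_c=\frac1{\Gamma(c+1)}\int_\Lambda(v-\zeta)^c\,v\,e^{(\zeta^2-v^2)/2}dv$. $\square$

Let $\tau$ be the local inverse of $\omega$. Choose $\rho>0$ so that, on $|w|\le3\rho$, the function $\tau$ is holomorphic, takes values in $\mathbb D$, and has $\operatorname{Re}\tau'>0$. Choose $\Delta$ so small that $\tau(\omega(z))=z$ and $|\omega(z)|\le\rho$ on it. Write $\omega=\omega(z)$. By continuity we may assume $\zeta\notin(-\infty,0)$.

Use (3) with $b=\tau(2\rho)$. We have $\psi(b)=\psi(\beta)e^{-2\rho^2}$ and $|\psi(z)|\ge\psi(\beta)e^{-\rho^2/2}$. So $R_b/\psi(z)^N$ is exponentially small by Lemma 3. In $I_b$ substitute $z+s(b-z)=\tau(v/\sqrt N)$, first for real $z$ and then by analytic continuation. This gives

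$$\frac{P_N(z)}{z^N}=\frac{N^{c/2}}{(a-z)^c\,\Gamma(c)}\int_\zeta^{2\rho\sqrt N}(v-\zeta)^{c-1}g\Big(\frac v{\sqrt N}\Big)e^{(\zeta^2-v^2)/2}\,dv+O(e^{-\delta N}),\tag{7}$$

where

$$g(w)=F(\tau(w))\,\tau'(w)\Big(\frac{\tau(w)-\tau(\omega)}{w-\omega}\Big)^{c-1}.$$

The difference quotient has positive real part, so $g$ is holomorphic and $O(1)$ on $|w|\le3\rho$. Interpolate $g$ at the endpoint $\omega$ and the saddle point $0$:

$$g(w)=g(\omega)+g_1\,(w-\omega)+w(w-\omega)g_2(w),\qquad g_1=\frac{g(\omega)-g(0)}\omega.$$

By the maximum principle, $g_1$ and $g_2$ are $O(1)$.

Insert this into (7). In the first two terms, extend the integral to $+\infty$ at an exponentially small cost. In the third, move the path onto $\Lambda$ and apply Lemma 6. Since $M(\zeta)\ge C^{-1}N^{-|c|/2}$, exponentially small errors can be absorbed. We get

$$\frac{P_N(z)}{z^N}=\frac{N^{c/2}}{(a-z)^c}\Big[g(\omega)W_c(\zeta)+\frac{c\,g_1}{\sqrt N}W_{c+1}(\zeta)+O\Big(\frac{M(\zeta)}N\Big)\Big].$$

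Replacing $F$ by $F_*$ changes $g$ by $O(1/N)$ on $|w|\le3\rho$. It therefore changes $g(\omega)$ and $g_1$ by $O(1/N)$, and Lemma 6 absorbs this change into the error. Differentiating $\omega^2=2\phi$ gives $\tau'(\omega)=z\omega/(a(z-\beta))$. So, after the replacement,

$$g(\omega)=(a-z)^c\Big(\frac{z\omega}{z-\beta}\Big)^c,\qquad g(0)=\frac{(a^2-1)^c}a\Big(\frac{z-\beta}\omega\Big)^{c-1}.$$

Thus $N^{c/2}(a-z)^{-c}g(\omega)=X$ and $g_1=\kappa(z)g(\omega)$. This proves the first form of (e). The second follows from $W_{c+1}=O(M)$.

The proof of Theorem 1 is complete. $\square$

### 5.3 Why the printed error term must be corrected

Let $a>1$ and $c\ne0$. The function $1-\omega\kappa$ continues analytically along $(0,\beta)$ and tends to $0$ or $\infty$ as $z\downarrow0$. So $\kappa\not\equiv0$. Fix a real $z<\beta$ in $\Delta$ with $\kappa(z)\neq0$. Then $\zeta\to-\infty$, and

$$W_{c+1}(\zeta)\asymp|\zeta|^ce^{\zeta^2/2}\asymp M(\zeta).$$

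By (e), the difference $z^{-N}P_N-XW_c$ is exponentially large. In particular, it is not $O(N^{-1/2})$. The $W_{c+1}$ term does appear, with the same coefficient as ours, in the proof of [LY, Theorem 4], but it is discarded there in the last step.

The case $c=1$ gives an independent check. Put $e_N(x)=\sum_{k\le N}x^k/k!$. The reproducing property of $e_N(Naz)$ gives

$$(z-a)P_N(z)=z^{N+1}-a^{N+1}\frac{e_N(Naz)}{e_N(Na^2)}.$$

The classical estimates

$$e_N(N)=\frac{N^N}{N!}\Big(\sqrt{\frac{\pi N}2}+\frac23+o(1)\Big),\qquad e_N(Na^2)=\frac{(Na^2)^N}{N!}\Big(\frac{a^2}{a^2-1}+O(1/N)\Big)$$

then yield

$$\beta^{-N}P_N(\beta)=\sqrt{\frac{\pi N}2}+\frac23-\frac1{a^2-1}+o(1).$$

This agrees with (e), because $\kappa(\beta)=\frac{c+1}3-\frac c{a^2-1}$. The printed formula omits the constant term.

## 6. The discontinuity of the zeros at $c=0$

For $\eta\ge0$ let $S_\eta=\{|z|\le\beta:|\psi(z)|=e^{-\eta}\psi(\beta)\}$, and let $d\mu_\eta=\frac1{2\pi}|a-1/z|\,|dz|$ on this curve. Then $S_0=S$, and $S_\eta$ shrinks to the origin as $\eta\to\infty$.

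**Corollary 7.** *Let $c=c_N\ne0$ stay in a compact subset of $(-1,\infty)$, and suppose that $-N^{-1}\log|c_N|\to\eta<\infty$. Then the normalized zero counting measures of $P_N$ converge weakly to $\mu_\eta$.*

Thus every fixed $c\neq0$ gives $\mu_0$, whereas $c=0$ gives $P_N=z^N$. The scaling $c=e^{-\eta N}$ interpolates between the two.

*Proof.* We have $1/|\Gamma(c)|\asymp|c|$. By (a) and (c), for non-real $z\notin S_\eta$,

$$\frac1N\log|P_N(z)|\longrightarrow\begin{cases}\log|z|&\text{outside }S_\eta,\\ a\operatorname{Re}z+\log\psi(\beta)-\eta&\text{inside }S_\eta.\end{cases}$$

By (a), the zeros stay bounded. If a subsequence of the counting measures converges weakly to $\nu$, their logarithmic potentials converge in $L^1_{\rm loc}$. So $\int\log|z-t|\,d\nu(t)$ equals the displayed limit almost everywhere.

That limit is Lipschitz and is harmonic off $S_\eta$. Its normal derivative jumps across $S_\eta$ by $|\nabla\log|\psi||=|a-1/z|$. Taking the Laplacian gives $\nu=\mu_\eta$. $\square$

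## Appendix. The limiting skeleton

Here $a=1$ is allowed. Theorem 1 of [LY] concerns the droplet $K^\gamma$, its skeleton $S^\gamma$ and a measure $\mu^\gamma$, constructed in [BBLM] for the charge $c=\gamma N$. We recall their definitions.

The skeleton is a curve through a point $\beta_\gamma$, contained in the polynomial hull of $K^\gamma$, along which $y_\gamma\,dz$ is purely imaginary. It carries the probability measure $d\mu^\gamma=|y_\gamma\,dz|/2\pi$. Near infinity, this measure has the same logarithmic potential as normalized area measure on $K^\gamma$.

For $a<1$,

$$K^\gamma=\{|z|^2\le1+\gamma,\ |z-a|^2\ge\gamma\},\qquad \pm y_\gamma=a+\frac\gamma{z-a}-\frac{1+\gamma}z,$$

and $\beta_\gamma$ is the smaller zero of $y_\gamma$.

For $a\ge1$, let $\alpha\in(0,1/a)$ be such that $x=\alpha^2$ solves

$$\Big(x-\frac1{a^2}\Big)\Big(x^2-\frac x2-\frac1{2a^2}\Big)=\frac{2\gamma x^2}{a^2}.$$

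Put $R=\frac{1+a^2\alpha^2}{2a\alpha}$ and $k=\frac{(1-\alpha^2)(1-a^2\alpha^2)}{2a\alpha}$. Then $\partial K^\gamma$ is the image of the unit circle under $v\mapsto Rv-\frac k{v-\alpha}-\frac k\alpha$, and

$$\beta_\gamma=\alpha R-\frac k\alpha+2i\sqrt{kR},\qquad y_\gamma=\frac{a(z-R/\alpha)\sqrt{(z-\beta_\gamma)(z-\bar\beta_\gamma)}}{z(z-a)}.$$

**Theorem 8** ([LY, Theorem 1]). *As $\gamma\downarrow0$, we have $K^\gamma\to\overline{\mathbb D}$ and $S^\gamma\to S$ in the Hausdorff metric, and $\mu^\gamma\to\mu_0$ weakly.*

*Proof.* For $a\ge1$, the left side of the cubic equation vanishes on $[0,a^{-2}]$ only at $a^{-2}$. Hence $\alpha\to1/a$, $R\to1$ and $k/(1-\alpha)\to0$. For every $a$, the formulas now show that $K^\gamma\to\overline{\mathbb D}$ and $\beta_\gamma\to\beta$, and that $y_\gamma^2\to(a-1/z)^2$ locally uniformly off $\{0,a\}$.

Pass to a subsequence along which $S^\gamma\to S^*\subset\overline{\mathbb D}$ and $\mu^\gamma\to\nu$. The equality of potentials gives $\int z^n\,d\nu=0$ for $n\ge1$. The measure $\mu_0$ has the same moments as $\nu$, because $d\mu_0=(1/z-a)\,dz/2\pi i$ on $S$.

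Remove the discs of radius $\epsilon$ about $0$, $a$ and $1/a$. Along the rest of $S^\gamma$,

$$\big|d\log|\psi|\big|=\big|\operatorname{Re}\big((a-1/z)\,dz\big)\big|=o(1)\,d\mu^\gamma.$$

So $|\psi|$ maps this part of $S^\gamma$ to a set of length $o(1)$. It maps the removed discs to a set of length $O(\epsilon)$. The interval $|\psi|(S^\gamma)$ therefore shrinks to the point $\psi(\beta)$, and

$$S^*\subset L:=\{z\in\overline{\mathbb D}:|\psi(z)|=\psi(\beta)\}.$$

The set $L$ consists of $S$ and, if $a>1$, two arcs issuing from $\beta$. These lie on the graphs $y=\pm(\beta^2e^{2a(x-\beta)}-x^2)^{1/2}$, $x>\beta$. So $L$ is the boundary of the unbounded component of its complement. By the Walsh–Lebesgue theorem [G, Ch. II], real parts of polynomials are uniformly dense in the real continuous functions on such a compact set. Hence $\nu=\mu_0$, and so $S\subset S^*$.

Suppose that $z_0\in S^*\setminus S$. Then $z_0$ is not real, so $|y_\gamma|$ is bounded below on a small closed disc about $z_0$ that misses $S$. The curves $S^\gamma$ approach both $z_0$ and $\beta$, so their length in this disc is also bounded below. Then $\nu$ gives the disc positive mass, which contradicts $\nu=\mu_0$. Hence $S^*=S$. $\square$
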